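# Osculating invisible momentum ansatze in missing energy events at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study events with two identical two-step decay chains ending in invisible particles, and ask how sharp a mass peak an ansatz for the invisible momenta can produce. Suppose that $k$ masses are reconstructed jointly with detector resolution $\sigma\to0$. We prove that the peak height of any ansatz, averaged over mass spectra, grows at most like $\sigma^{-k/(k+1)}$. The single-input MAOS and $M_2$ schemes have $k=2$ but are limited to $\sigma^{-1/2}$. We construct two algebraic ansatze which reach the ceiling by making the two ellipses of allowed invisible momenta osculate. The first needs the same single input as $M_{2CC}$ and gives $\sigma^{-2/3}$. The second needs no mass input, returns all three masses from quadratic equations, and gives $\sigma^{-3/4}$. Both peak at the true masses, with a parametrically larger signal-to-background ratio than the kinematic focus point method. All results are analytic and asymptotic.

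## 1 Introduction

A peak in a reconstructed mass is the most direct evidence for a new particle. When some decay products escape detection, their momenta must be guessed before a mass can be formed, and the quality of the peak depends on the guess. The standard test case is the dilepton $t\bar t$ topology, for which three kinds of methods are relevant here.

- *Ansatze from minimization.* One takes the momenta which minimize a parent mass, as in $M_{T2}$ [1], MAOS [2] and the constrained $M_2$ variables [3, 4]. Kim, Matchev, Moortgat and Pape [5] compared these in simulations and found $M_{2CC}$ to be the best scheme with one mass input. They also proposed to locate the densest bin in the plane of the two reconstructed masses, or to cut on one mass before plotting the other.
- *Other ansatze.* These include recursive jigsaw reconstruction [6], a two-dimensional bump hunt weighted by parton distributions [7], and neural networks [8, 9].
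- *Singularity methods.* The density of visible momenta diverges where two solutions for the invisible momenta merge [10, 11]. The focus point method [12] draws, for each event, the surface in mass space on which this happens. These surfaces accumulate at the true masses.

We make three or four solutions merge, which selects isolated points in mass space and so defines an ansatz. These points are cusp and swallowtail caustics. The density exponents $1/2$, $2/3$ and $3/4$ of the fold, cusp and swallowtail are classical [13], as is the idea that rare higher caustics can dominate an observable [14]. Our contribution is to find these points explicitly for collider events, and to prove matching bounds for all competing ansatze. (In [10] "cusp" means that a Jacobian loses two units of rank. Here it loses only one.)

| Mass inputs | Any ansatz | MAOS, $M_2$ | Focus point | This paper |
|---|---|---|---|---|
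| one ($k=2$) | $\lesssim\sigma^{-2/3}$ | $\lesssim\sigma^{-1/2}$ | $\lesssim\sigma^{-1/2}$ | $\gtrsim\sigma^{-2/3}$ |
| none ($k=3$) | $\lesssim\sigma^{-3/4}$ | not defined | $\lesssim\sigma^{-1/2}$ | $\gtrsim\sigma^{-3/4}$ |

*Table 1. Height of the joint mass peak. The first two columns of bounds are averages over spectra. The focus point entries are signal-to-background ratios, and the last column holds in both senses.*

Section 2 fixes the notation and assumptions, and Section 3 defines the new ansatze. Section 4 derives the peak heights. Section 5 treats the location of the peak, backgrounds and the focus point method. We conclude in Section 6.

## 2 Notations and setup

### 2.1 The physics process

We consider
$$pp\to A_1A_2+X,\qquad A_i\to a_iB_i,\qquad B_i\to b_iC_i\qquad(i=1,2).$$
The visible particles are massless, with momenta $p_{a_i},p_{b_i}$. The invisible $C_i$ have momenta $q_i$, and $X$ is visible recoil. The resonances are narrow. As in Section 5 of [5] and in [12], the pairing of the visible particles is taken to be known.

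A spectrum is written as $m=(\alpha,\beta,\gamma)$, where
$$2\alpha=m_A^2-m_B^2,\qquad 2\beta=m_B^2-m_C^2,\qquad \gamma=m_C^2 .$$
If $3-k$ masses are supplied as inputs, $m$ lies in a $k$-dimensional affine space. For $k=2$ we use $(\alpha,\beta)$ as coordinates, whichever mass is the input. Distances in mass space are in the maximum norm. The true spectrum lies in a closed $k$-dimensional box $\mathcal M$ on which $\alpha,\beta>0$ and $\gamma\ge0$. We fix a slightly larger box $\mathcal M'$ on which $\alpha,\beta,m_B^2>0$.

Let $\Omega$ denote the four visible directions, and $\hat a_i,\hat b_i$ the corresponding transverse unit vectors. Let $\Delta\eta_i$ and $\Delta\phi_i$ be the rapidity and azimuth differences between $a_i$ and $b_i$. Define
$$s_i=p_{a_i}\!\cdot p_{b_i},\qquad t_i=|\vec p_{a_iT}|,\qquad \kappa_i=\cosh\Delta\eta_i-\cos\Delta\phi_i,\qquad \vec W=\vec P_T^{\rm miss}+\vec p_{b_1T}+\vec p_{b_2T}.$$
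An event is the 14-component vector $v=(\Omega,s_1,s_2,t_1,t_2,\vec W)$.

### 2.2 The two ellipses

The on-shell conditions amount to intersecting two ellipses [15, 16]. We need their mass dependence explicitly. The conditions $p_{b_i}\cdot q_i=\beta$ and $p_{a_i}\cdot(p_{b_i}+q_i)=\alpha$ give
$$q_i=\frac{\beta}{s_i}\,p_{a_i}+\Big(\frac{\alpha}{s_i}-1\Big)p_{b_i}+q_i^\perp, \tag{2.1}$$
with $q_i^\perp$ orthogonal to $p_{a_i}$ and $p_{b_i}$. Then $q_i^2=\gamma$ becomes
$$-(q_i^\perp)^2=R_i\equiv\frac{2\alpha\beta}{s_i}-m_B^2, \tag{2.2}$$
and the missing momentum constraint becomes
$$\vec q^{\,\perp}_{1T}+\vec q^{\,\perp}_{2T}=\vec d\equiv\vec W-\beta\vec a-\alpha\vec b,\qquad \vec a=\sum_i\frac{t_i\hat a_i}{s_i},\qquad \vec b=\sum_i\frac{\hat b_i}{\kappa_it_i}. \tag{2.3}$$

An orthonormal basis $e$ of the plane containing $q_i^\perp$ satisfies $\sum e^\mu e^\nu=-g^{\mu\nu}+(p_{a_i}^\mu p_{b_i}^\nu+p_{b_i}^\mu p_{a_i}^\nu)/s_i$. The transverse block of this tensor is
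$$G_i=1+(\hat a_i\hat b_i^T+\hat b_i\hat a_i^T)/\kappa_i .$$
Its eigenvalues are $(\cosh\Delta\eta_i\pm1)/\kappa_i$, along and across the bisector of $\hat a_i$ and $\hat b_i$. For $\Delta\eta_i\neq0$ it is invertible, so $q_i^\perp$ is determined by its transverse part. With $x=\vec q^{\,\perp}_{1T}$, the remaining constraints are
$$f_1\equiv x^TG_1^{-1}x-R_1=0,\qquad f_2\equiv(x-d)^TG_2^{-1}(x-d)-R_2=0. \tag{2.4}$$
The shapes of the ellipses depend only on $\Omega$. The masses enter through
$$y(v,m)=(\vec d,R_1,R_2)\in\mathbb R^4 .$$
At fixed $m$, the variables $(\Omega,t_1,t_2,y)$ are smooth coordinates on the space of events, since $\partial R_i/\partial s_i\ne0$.

### 2.3 The event distribution and the height of a peak

We make three assumptions.

- *Acceptance.* Accepted events form a compact set $K$ with $s_i,t_i>0$. On $K$ we require that $\Delta\eta_i\ne0$, that $G_1$ is not proportional to $G_2$, and that neither of $\hat a_1,\hat b_1$ is collinear with either of $\hat a_2,\hat b_2$. These last three conditions do not involve the masses and cost an arbitrarily small fraction of events.
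- *Signal.* By (2.1), $d^4q_i=d(p_{a_i}\!\cdot q_i)\,d(p_{b_i}\!\cdot q_i)\,d^2q^\perp_{iT}/(s_i\sqrt{\det G_i})$. Integrating the linear constraints therefore gives the parton-level density
$$p_0(v|m)=\int d^2x\;w(v,x;m)\,\delta(f_1)\,\delta(f_2). \tag{2.5}$$
The weight $w$ contains the matrix element, parton distributions, recoil spectrum and smooth Jacobians. We assume only that it is continuous and bounded near $K$. In particular, the recoil has a continuous distribution.
- *Resolution.* The observed density $p_\sigma$ is obtained from $p_0$ with a response kernel $\mathcal R$ satisfying, near $K$,
$$c\,\sigma^{-14}\,\mathbf 1(|v-v'|\le c\sigma)\le \mathcal R(v|v')\le C\sigma^{-14}\,\mathbf 1(|v-v'|\le\sigma). \tag{2.6}$$

All quantities are in units of a fixed mass scale. The letters $c,C$ denote positive constants independent of $\sigma$, and $X\lesssim Y$ means $X\le CY$.

An *ansatz* is any measurable rule which assigns a reconstructed spectrum $\hat m(v)$ to an event, or rejects it. It may choose at random among several values, which is the same as sharing a unit weight among them. We use bins of the size of the resolution, and define
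$$H_\sigma(m'|m)=\sigma^{-k}\,{\rm Prob}_m\big(v\in K,\ |\hat m(v)-m'|\le\sigma\big).$$
The *peak height* is $H_\sigma(m|m)$. For $k=2$ it measures the population of the true bin in the correlation plots of [5]. Equivalently, it measures the peak in one mass after a cut of width $\sigma$ on the other.

Upper bounds must exclude a rule which ignores the data and happens to output the right answer. We therefore state them for $\langle H_\sigma\rangle$, the average of $H_\sigma(m|m)$ over $\mathcal M$. The box $\mathcal M$ is fixed, but may be as small as we like.

## 3 Ansatze for the invisible momenta

### 3.1 Threefold and fourfold contact

Solve the $2\times2$ eigenvalue problem
$$G_2^{-1}e_l=\lambda_lG_1^{-1}e_l,\qquad e_l^TG_1^{-1}e_l=1 .$$
On $K$, both $\lambda_l$ and $\Delta\equiv\lambda_1-\lambda_2$ are bounded away from zero. In the basis $e_1,e_2$ the first ellipse is a circle, $x=r(\cos\theta,\sin\theta)$ with $r^2=R_1$. The solutions of (2.4) are the zeros of
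$$F(\theta)=\lambda_1(r\cos\theta-d_1)^2+\lambda_2(r\sin\theta-d_2)^2-R_2 . \tag{3.1}$$
The second harmonic of $F$ is $\tfrac12r^2\Delta\cos2\theta$, so
$$F'+F'''=3r^2\Delta\sin2\theta,\qquad F''+F''''=6r^2\Delta\cos2\theta. \tag{3.2}$$

The equations $F'=F''=0$ are linear in $\vec d$, and $F=0$ then fixes $R_2$. A zero of multiplicity at least three occurs at $\theta$ precisely when $y=Y(r,\theta)$, where
$$Y:\quad d_1=\frac{r\Delta}{\lambda_1}\cos^3\theta,\quad d_2=-\frac{r\Delta}{\lambda_2}\sin^3\theta,\quad R_1=r^2,\quad R_2=\chi(\theta)\,r^2, \tag{3.3}$$
$$\chi(\theta)=\frac{(\lambda_1\sin^2\theta+\lambda_2\cos^2\theta)^3}{\lambda_1\lambda_2}.$$
By (3.2), the zero is fourfold precisely when in addition $\sin2\theta=0$.

Let $\Sigma_2\subset\mathbb R^4$ be the image of $Y$, including $r=0$. Let $\Sigma_3$ be the part with $\sin2\theta=0$, and let $\Sigma_4=\{0\}$. The index is the codimension. These sets describe intersection multiplicities, so they treat the two chains symmetrically.

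With $k=2$ or $3$ unknown masses, the **osculating ansatz** $O_{k+1}$ chooses the masses which give a $(k+1)$-fold contact:
$$y(v,\hat m)\in\Sigma_k\setminus\{0\}. \tag{3.4}$$
The invisible momenta follow from (2.1), with $x$ the contact point. We keep the real solutions with $\alpha,\beta,m_B^2>0$ and share the weight of the event equally among them. Negative $\gamma$ is retained, so that a peak at $m_C=0$ is not truncated.

To solve (3.4), note that $\vec a\times\vec b\equiv a_xb_y-a_yb_x$ is nonzero for almost every event. Then (2.3) gives
$$\alpha=\frac{\vec a\times(\vec W-\vec d)}{\vec a\times\vec b},\qquad \beta=\frac{(\vec W-\vec d)\times\vec b}{\vec a\times\vec b}. \tag{3.5}$$
In the rest of this section we allow both signs of $r$ and take $\theta$ modulo $\pi$.

### 3.2 No mass input: the $O_4$ ansatz

For each of the two choices $(l,l')=(1,2),(2,1)$, proceed as follows.

1. Put $x=r\,e_l$ and $\vec d=r\,(1-\lambda_{l'}/\lambda_l)\,e_l$. By (3.5), $\alpha$ and $\beta$ are linear functions of $r$.
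2. Subtract the two equations (2.2) and solve the resulting quadratic,
$$\boxed{\,2\,\alpha(r)\,\beta(r)\Big(\frac1{s_1}-\frac1{s_2}\Big)=r^2\Big(1-\frac{\lambda_{l'}^2}{\lambda_l}\Big).} \tag{3.6}$$
3. Read off the masses,
$$\hat m_B^2=\frac{2\alpha\beta}{s_1}-r^2,\qquad \hat m_A^2=\hat m_B^2+2\alpha,\qquad \hat m_C^2=\hat m_B^2-2\beta .$$

Almost every event gives at most four candidates.

### 3.3 One mass input: the $O_3$ ansatz

Now $m_B^2$ is a known affine function of $(\alpha,\beta)$. Inserting (3.3) and (3.5) into (2.2) gives two quadratics in $r$:
$$\frac{2\alpha\beta}{s_1}-m_B^2=r^2,\qquad \frac{2\alpha\beta}{s_2}-m_B^2=\chi(\theta)\,r^2. \tag{3.7}$$
The coefficients of $r^2$, $r$ and $1$ can be written as forms of degree 6, 3 and 0 in $(\cos\theta,\sin\theta)$. The resultant is therefore a form of degree 12, whose real zeros contain all candidates.

For almost every event the resultant is not identically zero. To see this, take $s_1\ne s_2$ and fix $\theta$ with $\chi\neq s_1/s_2$. The two leading coefficients cannot then both vanish, so a zero of the resultant requires a common complex root. In the variables $(\alpha,\beta,r)$, (3.7) defines two distinct quadrics, the first of them irreducible. They meet in a curve, whose image $\vec W=\vec d+\beta\vec a+\alpha\vec b$ misses almost all $\vec W$.

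Hence almost every event gives at most 24 candidates. No minimization is involved.

## 4 Reconstruction of mass peaks

### 4.1 Three basic estimates

The smeared event density is controlled by the overlap of two thickened ellipses,
$$D_\sigma(y)=\sigma^{-2}\,{\rm area}\{x:\ |f_1|\le\sigma,\ |f_2|\le\sigma\}.$$
Each set $\{|f_i|\le\sigma\}$ has area $\lesssim\sigma$, whatever the value of $R_i$. Therefore
$$D_\sigma\lesssim\sigma^{-1},\qquad \int D_\sigma\,d^2d\lesssim1. \tag{4.1}$$

**Lemma 1.** *If $v\in K$ and $|m-m'|\le\sigma$, then $p_\sigma(v|m)\lesssim D_{C\sigma}(y(v,m'))$. If $w(v_0,x_0;m)>0$, then for $v$ near $v_0$ and a small neighborhood $U$ of $x_0$,*
$$p_\sigma(v|m)\gtrsim\sigma^{-2}\,{\rm area}\{x\in U:\ |f_1|,|f_2|\le c\sigma\}.$$

*Proof.* Fold (2.5) with (2.6), and integrate over $v'$ at fixed $x$ in the coordinates $(\Omega',t',\vec d^{\,\prime},R_1',R_2')$. The delta functions fix $R_1'$ and $R_2'$. The other twelve integrations give at most $C\sigma^{12}$, and give zero unless both $|f_i(x;v,m)|\le C\sigma$. Replacing $m$ by $m'$ changes $f_i$ by $O(\sigma)$. This proves the upper bound.

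Conversely, suppose that $|f_i(x;v,m)|$ and the twelve coordinate differences are at most a small multiple of $\sigma$. Then so are $|R_i'-R_i|$, and the lower bound in (2.6) applies. ∎

Write $\tau_j(y)={\rm dist}(y,\Sigma_j)$, so that $\tau_2\le\tau_3\le\tau_4=|y|$. We say that the ellipses *cross* if one of the $f_i$ takes both signs on the other ellipse.

**Lemma 2.** *Uniformly for bounded $y$ and accepted directions,*
$$D_\sigma\lesssim\sigma^{-1+1/j}\,(\tau_4\tau_j)^{-1/j},\qquad j=2,3,4. \tag{4.2}$$
*If the ellipses do not cross, then also*
$$D_\sigma\lesssim\sigma^{-1/2}\,(\tau_4\tau_3)^{-1/2}. \tag{4.3}$$

*Proof.* We may assume that the overlap is not empty. Exchanging the chains if necessary, we take $R_1\ge R_2$. If $R_1<2\sigma$, then $|R_i|\lesssim\sigma$ and $|\vec d|\lesssim\sigma^{1/2}$. In that case $\tau_4\tau_j\lesssim\sigma$, and both claims follow from (4.1).

Now let $R_1=r^2\ge2\sigma$ with $r>0$. A nonempty overlap implies $|\vec d|\lesssim r$ and $\tau_4\lesssim r$. Projecting a point of the overlap radially onto the circle moves it by $O(\sigma/r)$, which changes $f_2$ by $O(\sigma)$. Hence
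$$D_\sigma\lesssim\sigma^{-1}L,\qquad L={\rm length}\{\theta:\ |F(\theta)|\le C\sigma\}. \tag{4.4}$$

We use the following observation. Let $y$ and $y_*$ have the same $r$, with $|\vec d|,|\vec d_*|\lesssim r$. If the Fourier coefficients of their functions (3.1) differ by $O(\epsilon)$, then
$$r\,|y-y_*|\lesssim\epsilon. \tag{4.5}$$
Indeed, the first harmonic gives $r|\vec d-\vec d_*|\lesssim\epsilon$, and the constant term then gives $|R_2-R_{2*}|\lesssim\epsilon$.

*Derivation of (4.2).* We claim that at every $\theta$,
$$r\,\tau_j\lesssim\epsilon_j\equiv\max_{0\le n\le j}|F^{(n)}(\theta)|. \tag{4.6}$$

- For $j=2$, take $y_*=Y(r,\theta)$. The difference $F-F_*$ has no second harmonic, and its value and first two derivatives at $\theta$ equal those of $F$. Its coefficients are thus $O(\epsilon_2)$, and (4.5) applies.
- For $j=3$, (3.2) also places $\theta$ within $O(\epsilon_3/r^2)$ of a multiple of $\pi/2$. Since $|\partial_\theta Y|\lesssim r$, the point $y_*$ is within $O(\epsilon_3/r)$ of $\Sigma_3$.
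- For $j=4$, (3.2) gives $r^2\lesssim\epsilon_4$, and we know that $\tau_4\lesssim r$.

The sublevel form of van der Corput's lemma [17] states that if $|F^{(n)}|\ge\epsilon$ on an interval, with $n\ge1$, then the part of it where $|F|\le\sigma$ has length at most $C_n(\sigma/\epsilon)^{1/n}$. Take $\epsilon=c\,r\tau_j$. If $\epsilon>C\sigma$, then by (4.6) the set in (4.4) is covered by the sets $\{|F^{(n)}|\ge\epsilon\}$ with $1\le n\le j$. Each consists of boundedly many intervals, because $F$ has degree two. Thus $L\lesssim(\sigma/r\tau_j)^{1/j}$. For $\epsilon\le C\sigma$ this bound is trivial. With $\tau_4\lesssim r$ we obtain (4.2).

*Derivation of (4.3).* Here $F$ has one sign. Let $|F|$ take its minimum $\mu\lesssim\sigma$ at $\theta_0$. Dividing $|F|-\mu$ by $1-\cos(\theta-\theta_0)$ leaves a nonnegative trigonometric polynomial of degree one. Therefore
$$|F|=\mu+r^2|\Delta|\,[1-\cos(\theta-\theta_0)]\,[1-\cos(\theta-\theta_1)+z],\qquad z\ge0 .$$
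Put $h=(\theta_1-\theta_0)/2\in[-\pi/2,\pi/2]$ and $u=\theta-(\theta_0+\theta_1)/2$. Then
$$|F|=\mu+r^2|\Delta|\,\big\{(\cos h-\cos u)^2+z\,[1-\cos(u+h)]\big\}.$$
Setting $\mu=h=z=0$ at fixed $u$ preserves the second harmonic and creates a fourfold zero. It therefore gives the function (3.1) of a point of $\Sigma_3$. By (4.5),
$$r\tau_3\lesssim\sigma+r^2(h^2+z). \tag{4.7}$$

Every $\theta$ is at distance at least $|h|$ from one of $\theta_0,\theta_1$. The factorized form then gives $|F|\gtrsim r^2(h^2+z)\,{\rm dist}(\theta,\{\theta_0,\theta_1\})^2$, so that $L^2r^2(h^2+z)\lesssim\sigma$. Together with (4.7) and $L\le2\pi$, this yields $L^2r\tau_3\lesssim\sigma$, which proves (4.3). ∎

**Lemma 3.** *Let $T_j(v)=\min_{m\in\mathcal M'}\tau_j(y(v,m))$, with $k<j\le4$. For $a>0$, the function $(T_4T_j)^{-a}$ is integrable over $K$ whenever*
$$\frac a{4-k}+\frac a{j-k}<1. \tag{4.8}$$

*Proof.* By (3.3), a bounded part of $\Sigma_j$ is covered by $O(\tau^{j-4})$ balls of radius $\tau$. At fixed $m$ the components of $y$ are coordinates of the event, so
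$${\rm vol}\{v\in K:\ \tau_j(y(v,m))\le\tau\}\lesssim\tau^j. \tag{4.9}$$
Cover $\mathcal M'$ by $O(\tau^{-k})$ boxes of side $\tau$. Since $y$ is Lipschitz in $m$, we get ${\rm vol}\{T_j\le\tau\}\lesssim\tau^{j-k}$. Hence $T_j^{-p}$ is integrable for $p<j-k$, and Hölder's inequality gives the claim. ∎

### 4.2 The ceiling for an arbitrary ansatz

**Theorem 1.** *For $k=1,2,3$, every ansatz satisfies*
$$\langle H_\sigma\rangle\lesssim\sigma^{-k/(k+1)},$$
*even if it depends on $\sigma$ and on the weight $w$. For $k=2,3$, a $\sigma$-independent ansatz which almost never satisfies (3.4) has $\langle H_\sigma\rangle=o(\sigma^{-k/(k+1)})$.*

*Proof.* Integrate first over the true spectrum at fixed $v$. Only a box of volume $(2\sigma)^k$ around $\hat m(v)$ contributes, so Lemma 1 gives
$$\langle H_\sigma\rangle\lesssim\int_{v\in K,\ \hat m(v)\in\mathcal M'}dv\;D_{C\sigma}\big(y(v,\hat m(v))\big). \tag{4.10}$$
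For a randomized ansatz, the right-hand side is also averaged over its choices.

By (4.2) with $j=k+1$, the integrand is at most $C\sigma^{-k/(k+1)}(T_4T_{k+1})^{-1/(k+1)}$. This majorant does not depend on the ansatz. It is integrable, since the left-hand side of (4.8) equals $2/3$, $1/2$ and $1/2$ for $k=1,2,3$.

For the second statement, note that $y=0$ requires $s_1=s_2$. Hence $y(v,\hat m)\notin\Sigma_k$ for almost every event. At each such event, (4.2) with $j=k$ shows that $\sigma^{k/(k+1)}D_{C\sigma}\to0$. Dominated convergence completes the proof. ∎

The ceiling applies to the methods of [6–9] as well. For $k=1$ it has the exponent of an ordinary Jacobian peak, so the room for improvement lies at $k=2$ and $3$.

### 4.3 The MAOS and $M_2$-based methods

Call a spectrum *solvable* for an event if (2.4) has a real solution. Call an ansatz *bounding* if its output, when in $\mathcal M'$, is never an interior point of the solvable region.

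Every single-input scheme of [5] is bounding. These are MAOS2, MAOS3, $M_{2XX}$, $M_{2CX}$, $M_{2XC}$ and $M_{2CC}$, in each of the three subsystems. In each case the reconstructed parent mass is at most the minimum of the target function, and hence at most the parent mass of any real solution with the given input (compare [18]). Such solutions have positive daughter energies automatically, because $\alpha,\beta>0$. An interior point would have a solvable neighbor with a smaller parent mass, which is impossible. The argument does not depend on how the second mass is assigned, or on any preselection cut.

**Theorem 2.** *For $k=2$, every bounding ansatz satisfies $\langle H_\sigma\rangle\lesssim\sigma^{-1/2}$.*

*Proof.* Crossing ellipses still intersect after a small change of the masses. The ellipses therefore do not cross at $\hat m(v)$. By (4.3), the integrand of (4.10) is at most $C\sigma^{-1/2}(T_4T_3)^{-1/2}$. This is integrable, since (4.8) reads $1/4+1/2<1$. ∎

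The geometric reason for this limit is simple. At a threefold contact the ellipses cross, so a minimization never stops there.

### 4.4 The osculating methods

Call $v$ a *contact event* for $m$ if $y(v,m)\in\Sigma_k\setminus\{0\}$. Such events exist for every spectrum and all admissible directions. To construct one, choose $\Omega$, $t_i$, $r>0$ and $\theta$, with $\sin2\theta=0$ if $k=3$. Take $y=Y(r,\theta)$ and set
$$s_i=\frac{2\alpha\beta}{R_i+m_B^2},\qquad \vec W=\vec d+\beta\vec a+\alpha\vec b. \tag{4.11}$$
We call $m$ *accessible* if the interior of $K$ contains a contact event with $w>0$ at its contact point. This only excludes cuts or dynamics which remove all of the events (4.11).

**Theorem 3.** *For $k=2,3$ and every accessible spectrum, the ansatz $O_{k+1}$ has*
$$H_\sigma(m|m)\gtrsim\sigma^{-k/(k+1)} .$$

*Proof.* We first find a set of events of volume $\gtrsim\sigma^k$, each having a candidate within $c'\sigma$ of $m$. Here $c'$ is a small constant. We may perturb the free parameters in (4.11) without leaving $K$ or losing $w>0$.

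For $k=2$, perturb $\theta$ so that $\sin2\theta\ne0$. Then $\chi'\neq0$, and $(R_1,R_2)$ locally determines $(r,\theta)$, and hence $\vec d$.

For $k=3$, perturb $\Omega$ so that $\chi=\lambda_{l'}^2/\lambda_l\ne1$. This is possible because a change of $\Delta\phi_1$ at fixed bisector and fixed $\Delta\eta_1$ multiplies $G_1$, and hence $\chi$, by a factor different from one. The condition $R_2=\chi R_1$ then determines $\gamma$:
$$(1-\chi)(\gamma+2\beta)=2\alpha\beta\Big(\frac1{s_2}-\frac\chi{s_1}\Big). \tag{4.12}$$
After that, $R_1$ locally determines $\vec d$.

In both cases the remaining conditions for a candidate take the form
$$\vec W=\beta\vec a+\alpha\vec b+\vec Z(\alpha,\beta;\Omega,s_1,s_2),$$
where $\vec Z$ is smooth and independent of $t_1,t_2$. The Jacobian of $\vec W$ with respect to $(\alpha,\beta)$ is $(\vec b+\partial_\alpha\vec Z)\times(\vec a+\partial_\beta\vec Z)$. By (2.3) it is a Laurent polynomial in $t_1,t_2$. Its coefficient of $t_2/t_1$ is $\hat b_1\times\hat a_2/(\kappa_1s_2)\ne0$, so a perturbation of the $t_i$ makes it nonzero.

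As $(\alpha,\beta)$ ranges over a square of side proportional to $\sigma$, the vector $\vec W$ therefore sweeps an area $\gtrsim\sigma^2$. This holds uniformly for nearby $(\Omega,s,t)$, which gives the required set for $k=2$. For $k=3$ the value of $\gamma$ in (4.12) must also lie within $c'\sigma$ of the truth. Since $\partial\gamma/\partial s_2\ne0$, this holds on an interval of $s_2$ of length $\gtrsim\sigma$, and the total volume is $\gtrsim\sigma^3$.

Take any event in this set. At its candidate, $F$ has a $(k+1)$-fold zero. Both $|f_i|$ are thus at most $c\sigma/2$ on a strip of width $\gtrsim\sigma$ and length $\gtrsim\sigma^{1/(k+1)}$ around the contact point. For small $c'$, they remain at most $c\sigma$ at the true spectrum. Lemma 1 gives
$$p_\sigma(v|m)\gtrsim\sigma^{-2}\,\sigma^{1+1/(k+1)}=\sigma^{-k/(k+1)}.$$
The candidate carries a weight of at least $1/24$. Integrating over the set proves the theorem. ∎

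Suppose that the spectra in $\mathcal M$ are accessible. By Fatou's lemma, $O_3$ and $O_4$ then saturate Theorem 1. By Theorem 2 and Markov's inequality, a bounding ansatz exceeds $\sigma^{-7/12}$ on only a fraction $O(\sigma^{1/12})$ of $\mathcal M$. Hence $O_3$ gives a higher peak than $M_{2CC}$ on a fraction of spectra tending to one.

## 5 Applicability to BSM scenarios

### 5.1 Location of the peak and backgrounds

In a search the spectrum is unknown, so we must check that the ansatz does not create equally high peaks elsewhere.

**Theorem 4.** *Use $O_{k+1}$ and fix $\delta>0$. Uniformly for $m'\in\mathcal M$ with $|m'-m|\ge\delta$,*
$$H_\sigma(m'|m)\lesssim\begin{cases}\sigma^{-1/2}\ln(1/\sigma),&k=2,\\ \sigma^{-2/3},&k=3.\end{cases}$$
*A background with bounded density on $K$ contributes a height $O(1)$ throughout $\mathcal M$. Consequently, for accessible $m$, the highest bin of the expected histogram in $\mathcal M$ converges to $m$ as $\sigma\to0$.*

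*Proof.* Constants may now depend on $\delta$. An event entering the bin at $m'$ has $\tau_k(y')\lesssim\sigma$, where $y'=y(v,m')$. By (4.9), such events occupy a volume $\lesssim\sigma^k$. This proves the statement about the background.

For the signal, use the coordinates $(\Omega,t,y')$. The condition on $y'$ does not restrict $t$. By Lemma 1, it suffices to bound $\int D_{C\sigma}(y)\,d^2t$ at fixed $(\Omega,y')$, where $y=y(v,m)$. In this integral the $s_i$, and hence the $R_i$, are fixed. Writing $m'-m=(\delta\alpha,\delta\beta,\delta\gamma)$, we have
$$\vec d=\vec d^{\,\prime}+\delta\beta\,\vec a+\delta\alpha\,\vec b .$$

First suppose that $|(\delta\alpha,\delta\beta)|\ge c\delta$, which is always the case for $k=2$. The map $t\mapsto\vec d$ has Jacobian
$$J=\Big(\frac{\delta\beta\,\hat a_1}{s_1}-\frac{\delta\alpha\,\hat b_1}{\kappa_1t_1^2}\Big)\times\Big(\frac{\delta\beta\,\hat a_2}{s_2}-\frac{\delta\alpha\,\hat b_2}{\kappa_2t_2^2}\Big).$$
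Thus $J=P\,t_1^{-2}+Q$, with $P$ and $Q$ affine in $t_2^{-2}$. At least one of their four coefficients is bounded away from zero, because $\hat a_1\times\hat a_2$ and $\hat b_1\times\hat b_2$ are. The region $|J|\le\epsilon$ therefore has area
$$\lesssim\int dt_2\,\min\Big(1,\frac{\epsilon}{|P|+|Q|}\Big)\lesssim\epsilon\ln(1/\epsilon).$$
On this region we use the first bound in (4.1). Elsewhere we change variables to $\vec d$ and use the second. The number of regular preimages is bounded by Bézout's theorem. The integral is thus $\lesssim\sigma^{-1}\epsilon\ln(1/\epsilon)+\epsilon^{-1}$, and $\epsilon=\sigma^{1/2}$ gives $\sigma^{-1/2}\ln(1/\sigma)$.

The remaining case is $k=3$ with $|(\delta\alpha,\delta\beta)|<c\delta$ and $|\delta\gamma|\ge\delta$. The function
$$g(y)=R_1-(\lambda_1^2d_1^2+\lambda_2^2d_2^2)/\Delta^2$$
vanishes on $\Sigma_3$, so $g(y')=O(\sigma)$. Also $g(y)-g(y')=\delta\gamma+O(c\delta)$. For small $c$ it follows that $\tau_3(y)\gtrsim\delta$. Then (4.2) with $j=3$ gives $D_{C\sigma}\lesssim\sigma^{-2/3}$.

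The last statement follows by comparison with Theorem 3. ∎

### 5.2 Comparison with the focus point method

The method of [12] counts an event in every bin met by its surface of degenerate solutions.

**Theorem 5.** *Let $k=2$ or $3$, let $m$ be accessible, and let the background density be bounded above and away from zero on $K$. In the bin at $m$, the signal-to-background ratio is $\lesssim\sigma^{-1/2}$ for the focus point method and $\gtrsim\sigma^{-k/(k+1)}$ for $O_{k+1}$.*

*Proof.* The second claim follows from Theorems 3 and 4.

For the first, let $E$ be the set of events counted in the bin. For $v\in E$, the point $y(v,m)$ lies within $C\sigma$ of the discriminant hypersurface of the two conics (2.4). Wongkew's theorem [19] implies that the $\sigma$-neighborhood of a real algebraic hypersurface of bounded degree in $\mathbb R^4$ meets a ball of radius $\tau\ge\sigma$ in a volume $\lesssim\sigma\tau^3$. Covering $\Sigma_j$ by balls as in Lemma 3, we find
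$${\rm vol}\{v\in E:\ \tau_j\le\tau\}\lesssim\sigma\,\tau^{j-1}.$$
For $\tau<\sigma$ the same bound follows from (4.9). Since $1/6+1/2<1$, Hölder's inequality gives $\int_E(\tau_4\tau_2)^{-1/2}dv\lesssim\sigma$. By Lemma 1 and (4.2) with $j=2$, the signal probability of $E$ is $\lesssim\sigma^{1/2}$.

It remains to show that ${\rm vol}\,E\gtrsim\sigma$. The ellipses are tangent, with common unit normal $n$, when
$$\vec W=\beta\vec a+\alpha\vec b+x_1(n)\pm x_2(n),\qquad x_i(n)=\sqrt{\frac{R_i}{n^TG_in}}\;G_in .$$
As $n$ varies, this is an analytic curve with normal $n$. It is not constant, because $G_1$ and $G_2$ are not proportional. A change of $\alpha$ moves it with normal velocity $n\cdot\vec b$ plus terms independent of $t$. This velocity is nonzero for almost all $t$, since $\hat b_1$ and $\hat b_2$ are not collinear. Near the accessible contact event, the curve therefore sweeps an area $\gtrsim\sigma$ for an open set of $(\Omega,s,t)$. ∎

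The higher purity has a price. The peak bins of $O_3$ and $O_4$ contain signal fractions of order $\sigma^{4/3}$ and $\sigma^{9/4}$, while the focus point bin contains up to $\sigma^{1/2}$. We do not claim a better statistical significance than [12]. No such trade-off arises between $O_3$ and $M_{2CC}$, whose bin contains on average a fraction $O(\sigma^{3/2})$.

## 6 Conclusions and outlook

We have determined how fast the joint mass peak of an invisible momentum ansatz can sharpen with improving resolution in the dilepton $t\bar t$ topology. Our findings are the following.

- *There is a universal ceiling.* With $k$ unknown masses, the average peak height is at most of order $\sigma^{-k/(k+1)}$.
- *Minimization cannot reach it with one mass input.* All such MAOS and $M_2$ schemes, including the best performer $M_{2CC}$ of [5], are limited to $\sigma^{-1/2}$, whatever cuts are applied.
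- *Osculation reaches it.* The ansatz $O_3$ gives $\sigma^{-2/3}$ with the same input. Any $\sigma$-independent ansatz with this exponent must select osculation points for a positive fraction of events.
- *No mass input is necessary.* The quadratic (3.6) gives a peak of optimal order $\sigma^{-3/4}$ at the true $(m_A,m_B,m_C)$, for every accessible spectrum.

These statements concern exponents as $\sigma\to0$. We have not computed the prefactors or performed simulations, so the gain at present LHC resolutions remains to be measured. Finite widths and wrong pairings are outside our assumptions. For $k\ge2$ the results apply to the joint peak, or to one mass after a cut on the others, and we make no claim about uncut one-dimensional projections.
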